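\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Bb{\mathsf{B}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\ep{\varepsilon}
\newcommand\Ex{\mathsf{E}}
\newcommand\G{\mathbb{G}}
\newcommand\Ll{\mathsf{L}}
\newcommand\lp{\mathfrak{l}}
\newcommand\N{\mathbb N}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\R{\mathbb R}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\uno{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\Xx{\mathsf{X}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}

\begin{document}
\title[Log-centered Lipschitz iterations]{Log-centered Lipschitz iterations: a short proof of uniqueness and ergodicity}
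\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n^x=F_n\circ\dots\circ F_1(x)$, where the $F_n$ are i.i.d.\ Lipschitz
mappings of a proper metric space whose Lipschitz constants are log-centered.
Peign\'e and Woess proved uniqueness of the invariant Radon measure and
ergodicity in two cases: when the hyperbolic extension of the process is
transient, and when it is conservative and the normalized distances tend to $0$.

We give a short proof of their theorem. The reversed product of the $F_n$, stopped
at the first descending ladder epoch, defines an operator that contracts Lipschitz
constants and has infinite potential. Hopf's maximal lemma then gives uniqueness
in a few lines, with no distinction of cases, no condition on the normalized
distances, and only second logarithmic moments. We also recover local
contractivity in the transient case and ergodicity of the extension in the
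conservative case. The result on the reflected affine recursion is an immediate
special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Two recursions motivate this note. Both are driven by i.i.d.\ pairs
$(A_n,B_n)$ with $A_n>0$ and $\Ex(\log A_n)=0$.

The first is the \emph{affine recursion} $Y_n=A_nY_{n-1}+B_n$ on $\R$. Its
trajectories do not merge, but {\sc Babillot, Bougerol and Elie}~\cite{BBE}
discovered that they approach each other along the times spent in a compact set;
see also {\sc Brofferio}~\cite{Br}. This property is called local contractivity.
Together with recurrence, it implies that the invariant Radon measure is unique.
The implication holds in general by work of {\sc Benda}~\cite{Be}, presented and
extended in \cite[\S 2]{PW}.

The second is the \emph{reflected affine recursion} $X_n=|A_nX_{n-1}-B_n|$ on
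$\R^+=[0,\infty)$. Here local contractivity can fail.
{\sc Peign\'e and Woess}~\cite{PW} nevertheless obtained uniqueness, from a
theorem on general Lipschitz mappings. Our purpose is to give a simpler proof of
that theorem.

\medskip

Let $(\Xx,d)$ be a proper metric space with a reference point $o$. Write
$|x|=d(x,o)$ and $\Bb(r)=\{x:|x|\le r\}$. Let $(F_n)_{n\ge1}$ be i.i.d.\ random
Lipschitz mappings $\Xx\to\Xx$. The \emph{stochastic dynamical system (SDS)}
$X_0^x=x$, $X_n^x=F_n(X_{n-1}^x)$ is a Markov chain. Its transition operator
$P\varphi(x)=\Ex\bigl(\varphi(X_1^x)\bigr)$ preserves bounded continuous
functions. With $\lp(\cdot)$ denoting the Lipschitz constant, put
$$
A_n=\lp(F_n),\qquad B_n=|F_n(o)|,\qquad S_n=\log(A_1\cdots A_n),\qquad S_0=0.
$$
By induction on $n$,
\begin{equation}\label{eq:basic}
d(X_n^x,X_n^y)\le e^{S_n}d(x,y),\qquad
|X_n^x|\le e^{S_n}\Bigl(|x|+\sum_{k=1}^n e^{-S_k}B_k\Bigr).
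\end{equation}
\emph{Throughout the paper we assume that}
\begin{equation}\label{eq:H}
\begin{gathered}
\Prob[A_n>0]=1,\qquad \Prob[A_n=1]<1,\qquad \Ex(\log A_n)=0,\\
\Ex\bigl(|\log A_n|^2\bigr)<\infty,\qquad \Ex\bigl((\log^+B_n)^2\bigr)<\infty.
\end{gathered}
\end{equation}
An \emph{excessive measure} is a non-zero Radon measure $\nu$ with
$\nu P\le\nu$. It is \emph{invariant} if $\nu P=\nu$. Uniqueness always means
uniqueness up to a constant factor. We write $\Prob_x$ for the law of
$(X_n^x)_{n\ge0}$ on $\Xx^{\N_0}$, set $\Prob_\nu=\int\Prob_x\,d\nu(x)$, and
denote the shift by $T$. The same terms are used for other Markov chains.
The SDS is \emph{locally contractive} if for each $x$ and each compact $K$,
almost surely $d(X_n^x,X_n^y)\,\uno_K(X_n^x)\to0$ for all $y$.

Let $\G$ be the closed subgroup of the multiplicative group $(0,\infty)$
generated by the support of the law of $A_1$. It is either the whole group or
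cyclic. The \emph{extended SDS} is
$$
\wh X_n^{x,a}=(X_n^x\,,\,e^{S_n}a)\quad\text{on}\quad\wh\Xx=\Xx\times\G,
$$
with shift $\wh T$. If $\nu$ is invariant for the SDS, then the product
$\lambda$ of $\nu$ with Haar measure on $\G$ is invariant for the extension, by
Fubini's theorem. In \cite{PW}, the space $\wh\Xx$ carries a hyperbolic metric,
for which $\wh X_n^{x,a}$ tends to infinity exactly when
$|X_n^x|+|S_n|\to\infty$. By \eqref{eq:basic}, this event does not depend on the
starting point. The extended SDS is called \emph{transient} if the event has
probability $1$, and \emph{conservative} if it has probability $0$. In the second
case one considers the condition
\begin{equation}\label{eq:D}
D_n(x,y):=e^{-S_n}d(X_n^x,X_n^y)\to0\quad\text{almost surely, for all }x,y\in\Xx.
\end{equation}
The main result of \cite{PW}, stated there as Theorems 8.4 and 9.14, reads as
follows.

\begin{thm}[{[Peign\'e and Woess.]}]\label{thm:PW}
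Besides \eqref{eq:H}, let $\Ex\bigl((\log^+B_n)^{2+\ep}\bigr)<\infty$ for some
$\ep>0$, and $\Prob[A_ny+B_n=y]<1$ for all $y\in\R$.

\emph{(a)} If the extended SDS is transient, then the SDS is locally contractive,
it has a unique invariant measure $\nu$, and $T$ is ergodic for $\Prob_\nu$.

\emph{(b)} If the extended SDS is conservative and \eqref{eq:D} holds, then the
SDS has a unique invariant measure $\nu$, and $\wh T$ is ergodic for
$\Prob_\lambda$.
\end{thm}

The proof in \cite{PW} uses the renewal theorem on the affine group from
\cite{BBE}, Benda's theory and the Chacon--Ornstein theorem. The later uniqueness
results known to us for such systems treat special classes, and go through local
contractivity and Benda's theorem. This is so for
{\sc Brofferio and Buraczewski}~\cite{BB} (mappings of $\R^+$ squeezed between
affine ones) and for {\sc Alsmeyer and Iksanov}~\cite{AI} (affine recursions under
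weaker moment conditions). It is also so for
{\sc Aoun, Brofferio and Peign\'e}~\cite{ABP}, whose matrix recursions lie outside
the present setting.

We prove all of Theorem \ref{thm:PW} under \eqref{eq:H} alone, without any of
those tools. Moreover, \emph{uniqueness of $\nu$ and ergodicity of $T$ need
neither the distinction between \emph{(a)} and \emph{(b)} nor condition
\eqref{eq:D}.} The idea is to replace $P$ by
$$
\check P\varphi(x)=\Ex\bigl(\varphi(F_1\circ\dots\circ F_\tau(x))\bigr),
\qquad \tau=\inf\{n\ge1:S_n<0\}.
$$
Since the mappings are composed in reverse order, every invariant measure of $P$
is excessive for $\check P$. Since $S_\tau<0$, the operator $\check P$ contracts
Lipschitz constants. We show that its potential is infinite. By Hopf's maximal
lemma, such an operator cannot have two non-proportional excessive measures.

Several ingredients have been used before. Ladder epochs are a standard tool here,
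and Lemma \ref{lem:elie} is a variant of a lemma of
{\sc Elie}~\cite[Lemma 5.49]{El}. The martingale in Lemma \ref{lem:check}(a) goes
back to {\sc Furstenberg}~\cite{Fu}; it is stopped in \cite[Lemma 3.2]{BB} in order
to bound the tails of invariant measures. The duality in Lemma \ref{lem:check}(c)
is used on the affine group in \cite{BBD} and \cite[\S3]{BB}. What appears to be
new is the recurrence of $\check P$ and its use for uniqueness, together with the
systematic use of the stopping time of Proposition \ref{pro:rho}.

In \S\ref{sec:prelim} we collect standard facts. In \S\ref{sec:ladder} we construct
a ladder epoch at which a large ball is mapped into itself. Existence, uniqueness,
ergodicity and recurrence are proved in \S\ref{sec:unique} (Theorem
\ref{thm:main}). The two remaining assertions of Theorem \ref{thm:PW} are proved in
\S\ref{sec:trans} (Theorem \ref{thm:trans}) and \S\ref{sec:cons} (Theorem
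\ref{thm:cons}). We return to the reflected recursion in \S\ref{sec:refl}.

\section{Preliminaries on random walks and Markov chains}\label{sec:prelim}

Apart from basic martingale theory and Wald's identity, we quote only three
classical facts. They concern a random walk on $\R$ that starts at $0$ and whose
i.i.d.\ increments are not almost surely $0$.

\smallskip
\noindent(W1) If the increments are non-negative, then the expected number of
visits to an interval of length $1$ is bounded by a constant that does not depend
on the interval; see {\sc Feller}~\cite[\S VI.10, \S XI.1]{Fe}.

\smallskip
\noindent(W2) If the increments are integrable with negative mean, then the first
time $n\ge1$ at which the walk is $\le0$ has finite expectation
\cite[\S XII.2]{Fe}.

\smallskip
\noindent(W3) If the increments are centered, then almost surely the walk visits
infinitely often each non-empty open subset of the closed group generated by the
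support of their law; see {\sc Chung and Fuchs}~\cite{CF}. In particular, it is
unbounded above and below.

\smallskip
The next three lemmas are also standard, and we include their short proofs. We
write $m(f)=\int f\,dm$. The first is the maximal lemma of {\sc Hopf}~\cite{Ho},
with essentially the proof of {\sc Garsia}~\cite{Ga}.

\begin{lem}\label{lem:hopf}
Let $Q$ be a stochastic kernel on a measurable space and $m$ a $\sigma$-finite
measure with $mQ\le m$. If $f$ is bounded and integrable with $m(f)<0$, then the
set of all $z$ such that $\sum_{k<n}Q^kf(z)\le0$ for every $n$ has positive
measure.
\end{lem}

\begin{proof}
Let $u_0=0$ and $u_{n+1}=(f+Qu_n)^+$. By induction, the $u_n$ are integrable,
increase with $n$, and satisfy $u_n\ge\sum_{k<n}Q^kf$. Integrating
$u_{n+1}\le f\,\uno_{[u_{n+1}>0]}+Qu_n$ gives
$$
\int_{[u_{n+1}>0]}f\,dm\ \ge\ m(u_{n+1})-m(u_n)\ \ge\ 0.
$$
If the set in the statement were null, the sets $[u_n>0]$ would increase to a set
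of full measure, and we would get $m(f)\ge0$.
\end{proof}

Now let $(Z_n)$ be a Markov chain with kernel $Q$ on a proper metric space. The
compactly supported continuous functions form the space $\Ccal_c$, and
$\Ccal_c^+$ consists of the non-negative ones.

\begin{lem}\label{lem:levy}
Let $C$ be a Borel set of states and $\Lambda$ a measurable set of trajectories
with $\Prob_z(\Lambda)\ge p>0$ for all $z\in C$. Then, for any starting point,
almost surely on the event that $C$ is visited infinitely often, we have
$(Z_{n+k})_{k\ge0}\in\Lambda$ for infinitely many $n$.
\end{lem}

\begin{proof}
Let $\Lambda_j$ be the event that $(Z_{n+k})_{k\ge0}\in\Lambda$ for some $n\ge j$.
For $n\ge j$ we have $\Prob(\Lambda_j\mid Z_0,\dots,Z_n)\ge p\,\uno_C(Z_n)$.
By L\'evy's 0-1 law, the left hand side tends to $\uno_{\Lambda_j}$.
\end{proof}

\begin{lem}\label{lem:erg}
Suppose that $\sum_nQ^n\psi=\infty$ everywhere for some $\psi\in\Ccal_c^+$, and
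that $Q$ has a unique excessive measure $m$. Then $m$ is invariant, and the shift
is ergodic for $\Prob_m$.
\end{lem}

\begin{proof}
The measure $mQ$ is excessive too, so $mQ=c\,m$ with $c\le1$. If $c<1$, then
$m(\sum_nQ^n\psi)<\infty$, which is absurd. Thus $m$ is invariant.

Let $\Lambda$ be a shift-invariant set of trajectories and $h(z)=\Prob_z(\Lambda)$.
Then $Qh=h$, and $h(Z_n)\to\uno_\Lambda$ almost surely. The function
$$
q(z)=Q(h^2)(z)-h^2(z)=\Ex_z\bigl((h(Z_1)-h(Z_0))^2\bigr)
$$
satisfies $\sum_nQ^nq\le1$, since the sum telescopes. For $K$ compact and
$\ep>0$, Lemma \ref{lem:hopf} therefore gives $m(\ep\psi-q\uno_K)\ge0$. Hence
$q=0$ $m$-almost everywhere, and $h(Z_0)=h(Z_1)=\dots=\uno_\Lambda$ holds
$\Prob_m$-almost everywhere. For $\varphi\ge0$ we obtain
$$
m(h\,Q\varphi)=\int h(Z_1)\varphi(Z_1)\,d\Prob_m=m(h\varphi).
$$
So the measure $h\cdot m$ is zero or invariant. By uniqueness $h$ is almost
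everywhere constant, and then so is $\uno_\Lambda$.
\end{proof}

Finally, Radon measures are determined by their values on compactly supported
Lipschitz functions. If two non-zero Radon measures $m_1,m_2$ are not proportional,
they are thus linearly independent functionals on that space, and
\begin{equation}\label{eq:sep}
m_1(f)>0>m_2(f)\quad\text{for some Lipschitz }f\in\Ccal_c\,.
\end{equation}

\section{Ladder epochs and an invariant ball}\label{sec:ladder}

Stopping times refer to the filtration $\mathfrak F_n$ generated by
$F_1,\dots,F_n$. By (W3), the times
$$
\tau=\inf\{n\ge1:S_n<0\}\quad\text{and}\quad\sigma=\inf\{n\ge1:S_n\ge0\}
$$
are almost surely finite. Let $\tau_0=0<\tau_1=\tau<\tau_2<\dots$ be the
\emph{descending ladder epochs}, that is, the times $n$ with $S_n<S_j$ for all
$0\le j<n$. They cut the sequence $(F_n)$ into i.i.d.\ blocks.

\begin{lem}\label{lem:elie}
The random variable $V=\sum_{k=1}^{\tau}e^{-S_k}(1+B_k)$ satisfies
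$\Ex\bigl(\log(1+V)\bigr)<\infty$. In particular, $S_\tau$ is integrable.
\end{lem}

\begin{proof}
Reversing the order of the first $n$ increments shows that for any interval $I$,
$$
\Prob[\tau>n,\ S_n\in I]=\Prob\bigl[S_n=\max\nolimits_{0\le j\le n}S_j\,,\ S_n\in I\bigr].
$$
The sum over $n\ge0$ is the expected number of visits to $I$ by the walk of weak
ascending ladder heights. By (W1), it is at most some constant $c$ when $I$ has
length $1$.

Put $W_k=(1+B_k)/A_k$, so that $V=\sum_{n<\tau}e^{-S_n}W_{n+1}$. The function
$\log(1+\cdot)$ is subadditive, $W_{n+1}$ is independent of $\mathfrak F_n$, and
$S_n\ge0$ for $n<\tau$. Therefore
$$
\Ex\bigl(\log(1+V)\bigr)\le c\sum_{j\ge0}\Ex\bigl(\log(1+e^{-j}W_1)\bigr)
\le c\,\Ex\bigl((1+\log^+W_1)\log(1+W_1)+2\bigr).
$$
In the last step, the terms with $j>\log^+W_1$ are bounded by a geometric series.
The right hand side is finite by \eqref{eq:H}. Finally, $0<-S_\tau\le\log V$.
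\end{proof}

\begin{pro}\label{pro:rho}
For every sufficiently large $r$ there is an almost surely finite stopping time
$\rho\ge1$, which is a descending ladder epoch, such that
$$
\Ex(|S_\rho|)<\infty\quad\text{and}\quad X_\rho^x\in\Bb(r)\ \text{ for all }x\in\Bb(r).
$$
\end{pro}

\begin{proof}
Let $\zeta=S_\tau+\log(1+V/r)$. By Lemma \ref{lem:elie} and dominated convergence,
$\zeta$ is integrable, and $\Ex(\zeta)<0$ when $r$ is large. By \eqref{eq:basic},
\begin{equation}\label{eq:step}
|X_\tau^x|\le e^{S_\tau}(u+V)\le u\,e^{\zeta}\quad\text{whenever } u\ge r
\text{ and }|x|\le u.
\end{equation}
Let $\zeta_k$ be the copy of $\zeta$ computed from the $k$-th block, and let $J$ be
the first $k\ge1$ with $\zeta_1+\dots+\zeta_k\le0$. Set $\rho=\tau_J$. By (W2) and
Wald's identity, $\Ex(|S_\rho|)=\Ex(J)\,\Ex(|S_\tau|)<\infty$. For $x\in\Bb(r)$,
induction with \eqref{eq:step} gives
$|X_{\tau_k}^x|\le r\,e^{\zeta_1+\dots+\zeta_k}$ for all $k\le J$. For $k=J$, this
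bound is at most $r$.
\end{proof}

Fix such an $r$. Repeating the stopping rule yields descending ladder epochs
$\rho_0=0<\rho_1=\rho<\rho_2<\dots$, which again cut $(F_n)$ into i.i.d.\ blocks.
The random walk $H_j=-S_{\rho_j}$ has positive, integrable increments, and
\begin{equation}\label{eq:ball}
X_{\rho_j}^x\in\Bb(r)\quad\text{for all }j\ge0\text{ and }x\in\Bb(r).
\end{equation}
Thus $\Bb(r)$ is visited infinitely often. We need more, namely that the expected
number of visits \emph{before time $\sigma$} is already infinite.

\begin{cor}\label{cor:infinite}
$\ \sum_{n\ge0}\Prob[\sigma>n,\ X_n^o\in\Bb(r)]=\infty$.
\end{cor}

\begin{proof}
Let $N=\min\{j:\rho_j\ge\sigma\}$, a stopping time for the filtration
$(\mathfrak F_{\rho_j})_{j\ge0}$. By \eqref{eq:ball}, the sum is at least
$\Ex(N)$. Suppose that $\Ex(N)<\infty$. Then $H_N$ is integrable by Wald's
identity. Since $\rho_N\ge\sigma$ is a descending ladder epoch, the martingale
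$S_{n\wedge\sigma}$ is bounded below by $-H_N$. Fatou's lemma gives
$\Ex(S_\sigma)\le0$. But $S_\sigma\ge0$, with strict inequality on the event
$[A_1>1]$, which has positive probability.
\end{proof}

\section{The reversed ladder operator, and uniqueness}\label{sec:unique}

Let $R_n=F_1\circ\dots\circ F_n$, with $R_0$ the identity. We consider the
stochastic kernel $\check P$ and its partial potentials,
$$
\check P\varphi(x)=\Ex\bigl(\varphi(R_\tau(x))\bigr),\qquad
G_n\varphi=\sum_{k<n}\check P^k\varphi\,.
$$

\begin{lem}\label{lem:check}
\emph{(a)} Every excessive measure $\nu$ of $P$ is excessive for $\check P$.

\smallskip\noindent
\emph{(b)} If $\varphi$ is bounded and Lipschitz, then
$\sup_n\lp(G_n\varphi)<\infty$.

\smallskip\noindent
\emph{(c)} For Borel functions $\varphi\ge0$ and all $x\in\Xx$,
$$
\sum_{k\ge0}\check P^k\varphi(x)=\sum_{n\ge0}\Ex\bigl(\uno_{[\sigma>n]}\,\varphi(X_n^x)\bigr)
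\le\sum_{n\ge0}P^n\varphi(x).
$$
\end{lem}

\begin{proof}
(a) Let $\varphi\ge0$ be $\nu$-integrable and $M_n=\nu(\varphi\circ R_n)$. Then
$\Ex(M_{n+1}\mid\mathfrak F_n)=\nu\bigl(P(\varphi\circ R_n)\bigr)\le M_n$.
Optional stopping of this non-negative supermartingale gives
$\nu(\check P\varphi)=\Ex(M_\tau)\le M_0=\nu(\varphi)$.

(b) We have $\lp(R_\tau)\le e^{S_\tau}$. Hence
$\lp(\check P\varphi)\le\gamma\,\lp(\varphi)$ with $\gamma=\Ex(e^{S_\tau})<1$, and
$\lp(G_n\varphi)\le\lp(\varphi)/(1-\gamma)$.

(c) As the blocks are i.i.d.,
$\check P^k\varphi(x)=\Ex\bigl(\varphi(R_{\tau_k}(x))\bigr)$. The left hand side
is therefore
$$
\sum_{n\ge0}\Ex\bigl(\uno_{[S_n<S_j\text{ for }0\le j<n]}\;\varphi(R_n(x))\bigr).
$$
In the $n$-th term, reverse the order of $F_1,\dots,F_n$. This turns $R_n(x)$ into
$X_n^x$ and the event into $[S_1<0,\dots,S_n<0]=[\sigma>n]$.
\end{proof}

\begin{thm}\label{thm:main}
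Under \eqref{eq:H}, the SDS has an invariant measure $\nu$, and every excessive
measure is a multiple of $\nu$. The shift $T$ is ergodic for $\Prob_\nu$.
For every $x\in\Xx$ and every open set $U$ that meets $\Ll=\supp(\nu)$, almost
surely $X_n^x\in U$ for infinitely many $n$.
\end{thm}

\begin{proof}
Fix a Lipschitz function $\psi\in\Ccal_c^+$ with $\psi\ge\uno_{\Bb(r)}$. Corollary
\ref{cor:infinite} and Lemma \ref{lem:check}(c) give $G_n\psi(o)\to\infty$. By
parts (b) and (c) of that lemma,
\begin{equation}\label{eq:psi}
G_n\psi(x)\to\infty\quad\text{and}\quad\sum_nP^n\psi(x)=\infty\qquad
\text{for every }x\in\Xx.
\end{equation}

\smallskip\noindent
\emph{Step 1. Uniqueness.} Suppose that $\nu_1,\nu_2$ are excessive and not
proportional. By \eqref{eq:sep}, there are a Lipschitz $f\in\Ccal_c$ and $\ep>0$
with
$$
\nu_1(\ep\psi-f)<0\quad\text{and}\quad\nu_2(f)<0.
$$
Both measures are excessive for $\check P$. Lemma \ref{lem:hopf} yields points
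$x_1,x_2$ such that $G_n(\ep\psi-f)(x_1)\le0$ and $G_nf(x_2)\le0$ for all $n$. By
Lemma \ref{lem:check}(b), the sequences $G_n(\ep\psi-f)(o)$ and $G_nf(o)$ are
bounded above. So is their sum $\ep\,G_n\psi(o)$, contrary to \eqref{eq:psi}.

\smallskip\noindent
\emph{Step 2. Existence and ergodicity.} We use the usual ratio construction;
compare with {\sc Lin}~\cite{Li}. Define measures $m_n$ by
$$
m_n(\varphi)=\sum_{k<n}P^k\varphi(o)\Big/\sum_{k<n}P^k\psi(o).
$$
The denominators diverge, so $m_n(P\varphi)-m_n(\varphi)\to0$ for bounded
$\varphi$. In particular, $m_n(P^j\psi)\to1$ for each $j$. By \eqref{eq:psi}, the
open sets $[P^j\psi>0]$ cover $\Xx$. Thus every $\varphi\in\Ccal_c^+$ is dominated
by a finite linear combination of the $P^j\psi$, and $m_n(\varphi)$ is bounded.
Hence a subsequence of $(m_n)$ converges vaguely to a Radon measure $\nu$, with
$\nu(\psi)=1$. For $\varphi\in\Ccal_c^+$, the function $P\varphi$ is continuous and
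non-negative, so along this subsequence
$$
\nu(P\varphi)\le\liminf m_n(P\varphi)=\nu(\varphi).
$$
Thus $\nu$ is excessive. By Step 1 and Lemma \ref{lem:erg}, it is invariant and
$T$ is ergodic.

\smallskip\noindent
\emph{Step 3. Recurrence.} Choose a Lipschitz $\varphi\in\Ccal_c^+$ supported in
$U$ and $\ep>0$ with $\nu(\ep\psi-\varphi)<0$. By Lemma \ref{lem:hopf}, there is a
point at which $G_n\varphi\ge\ep\,G_n\psi\to\infty$. By Lemma \ref{lem:check}(b,c),
$\sum_nP^n\varphi=\infty$ everywhere. So the function
$y\mapsto\Prob[X_n^y\in U\text{ for some }n]$ is positive. It is lower
semicontinuous by Fatou's lemma, and hence has a positive lower bound on each
ball. For large $r\ge|x|$, the ball $\Bb(r)$ is visited infinitely often by
$(X_n^x)$, by \eqref{eq:ball}. Lemma \ref{lem:levy} shows that so is $U$.
\end{proof}

\section{The transient extension: local contractivity}\label{sec:trans}

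As in \cite[\S8]{PW}, we show that a fixed compact set can be reached from all
points high above a ball. In view of \eqref{eq:ball}, this is now a statement about
the one-dimensional walk $(H_j)$.

\begin{thm}\label{thm:trans}
Under \eqref{eq:H}, if the extended SDS is transient, then
$e^{S_n}\uno_K(X_n^x)\to0$ almost surely for every $x\in\Xx$ and every compact
$K\subset\Xx$. In particular, the SDS is locally contractive.
\end{thm}

\begin{proof}
We may assume that $K=\Bb(r)$ with $r$ as in Proposition \ref{pro:rho}. Let
$t\ge0$ and $M>0$. If $(H_j)$ misses $[t,t+M]$, then $H_j<t$ and $H_{j+1}>t+M$ for
some $j$. Splitting according to $H_j\in[t-i-1,t-i)$ and using (W1), we get
$$
\Prob\bigl[(H_j)\text{ misses }[t,t+M]\bigr]\le c\sum_{i\ge0}\Prob[H_1>M+i],
$$
where $c$ does not depend on $t$ or $M$. Since $H_1$ is integrable, we can fix $M$
such that this is at most $1/2$.

Let $\ep>0$ and $C=\{(y,a)\in\wh\Xx:y\in K,\ a\ge\ep\}$. Given $(y,a)\in C$, take
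$t=\log(a/\ep)$. By \eqref{eq:ball},
$\wh X_{\rho_j}^{y,a}\in K\times\{\ep\,e^{t-H_j}\}$ for all $j$. So from each point
of $C$, the compact set $\{(y,a)\in\wh\Xx:y\in K,\ \ep e^{-M}\le a\le\ep\}$ is
reached with probability at least $1/2$. By transience, this set is almost surely
visited only finitely often by $(\wh X_n^{x,1})$. By Lemma \ref{lem:levy}, the same
holds for $C$. As $\ep$ is arbitrary, $e^{S_n}\uno_K(X_n^x)\to0$. Local
contractivity follows from \eqref{eq:basic}.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:trans} prove Theorem \ref{thm:PW}(a).

\section{The conservative extension: ergodicity}\label{sec:cons}

We equip $\wh\Xx$ with the proper metric
$d'\bigl((x,a),(y,b)\bigr)=d(x,y)+|\log(a/b)|$. For $z\in\wh\Xx$ and
$f\in\Ccal_c(\wh\Xx)$, write $\Sigma_n^zf=\sum_{k<n}f(\wh X_k^z)$. As in
\cite[\S9]{PW}, different starting points are compared by means of \eqref{eq:D} and
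the recurrence of $(S_n)$. We only need the following 0-1 law, which involves no
ratios.

\begin{lem}\label{lem:01}
Assume \eqref{eq:D}. Let $f\in\Ccal_c(\wh\Xx)$, and let
$\chi\in\Ccal_c^+(\wh\Xx)$ equal $1$ on a neighbourhood of $\supp(f)$. Suppose that
$p=\Prob[\sup_n\Sigma_n^{z_0}f=\infty]>0$ for some $z_0$. Then for every $\ep>0$
and every $z\in\wh\Xx$,
$$
\sup\nolimits_n\Sigma_n^z(f+\ep\chi)=\infty\quad\text{almost surely.}
$$
\end{lem}

\begin{proof}
Put $g=f+\ep\chi$. By uniform continuity of $f$ and the choice of $\chi$, there is
$\delta>0$ such that $f(w)\le g(w')$ whenever $d'(w,w')<2\delta$. Write
$z_0=(x_0,a_0)$, and let $z=(x,a)$ belong to the strip
$C=\{(x,a)\in\wh\Xx:|\log(a/a_0)|<\delta\}$. Then
$$
d'(\wh X_n^{z_0},\wh X_n^z)<e^{S_n}D_n(x_0,x)+\delta.
$$
At the times $n$ when one of these two points lies in $\supp(f)$, the factor
$e^{S_n}$ is bounded by a constant. By \eqref{eq:D}, the distance is then less than
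$2\delta$ once $n$ is large. At all other times,
$f(\wh X_n^{z_0})=0\le g(\wh X_n^z)$. So almost surely
$f(\wh X_n^{z_0})\le g(\wh X_n^z)$ for all large $n$.

Let $\Lambda$ be the shift-invariant set of trajectories along which the partial
sums of $g$ are unbounded above. We have shown that $\Prob_z(\Lambda)\ge p$ for all
$z\in C$. By (W3), the strip $C$ is visited infinitely often from any starting
point. Lemma \ref{lem:levy} gives $\Prob_z(\Lambda)=1$ for all $z\in\wh\Xx$.
\end{proof}

\begin{thm}\label{thm:cons}
Assume \eqref{eq:H} and \eqref{eq:D}, and suppose that the extended SDS is not
transient. Then $\lambda$ is its unique excessive measure, and $\wh T$ is ergodic
for $\Prob_\lambda$.
\end{thm}

\begin{proof}
Some compact set is visited infinitely often with positive probability. Applying
Lemma \ref{lem:01} to a function in $\Ccal_c^+(\wh\Xx)$ that equals $1$ on this
set, we obtain $\psi\in\Ccal_c^+(\wh\Xx)$ such that $\Sigma_n^z\psi\to\infty$
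almost surely, for every $z$.

If $m$ is excessive for the extended SDS, then
$\Prob_m\circ\wh T^{-1}\le\Prob_m$. So Lemma \ref{lem:hopf} applies on the
trajectory space, with the kernel $\varphi\mapsto\varphi\circ\wh T$. For
$g\in\Ccal_c(\wh\Xx)$, viewed as a function of the initial point, it says that
\begin{equation}\label{eq:path}
m(g)<0\quad\Longrightarrow\quad
\Prob[\Sigma_n^zg\le0\text{ for all }n]>0\ \text{ for some }z\in\wh\Xx.
\end{equation}
Suppose that $m_1,m_2$ are excessive and not proportional. Choose $f$ as in
\eqref{eq:sep}, then $\chi$ as in Lemma \ref{lem:01}, and then $\ep>0$ with
$$
m_1(\ep\psi-f)<0\quad\text{and}\quad m_2(f+\ep\chi)<0.
$$
By \eqref{eq:path} for $m_1$, there is $z_0$ such that with positive probability
$\Sigma_n^{z_0}f\ge\ep\,\Sigma_n^{z_0}\psi\to\infty$. By Lemma \ref{lem:01}, the
sums $\Sigma_n^z(f+\ep\chi)$ are almost surely unbounded above, for every $z$. This
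contradicts \eqref{eq:path} for $m_2$.

Hence $\lambda$ is the unique excessive measure, and Lemma \ref{lem:erg} gives
ergodicity.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:cons} prove Theorem \ref{thm:PW}(b).

\section{Application to the reflected affine recursion}\label{sec:refl}

Let $\Xx=\R^+$, $o=0$ and $F_n(x)=|A_nx-B_n|$. Then $\lp(F_n)=A_n$ and
$|F_n(o)|=|B_n|$, so Theorem \ref{thm:main} applies directly. There is no need to
verify \eqref{eq:D} or to restrict the sign of $B_n$. We obtain the following
statement, which contains \cite[Theorem 10.5]{PW}.

\begin{cor}\label{cor:refl}
Let $(A_n,B_n)$ be i.i.d.\ in $(0,\infty)\times\R$. Suppose that
$\Prob[A_n=1]<1$, that $\Ex(\log A_n)=0$, and that $\log A_n$ and $\log^+|B_n|$ are
square integrable. Then the recursion $X_n^x=|A_nX_{n-1}^x-B_n|$ has a unique
invariant Radon measure $\nu$ on $\R^+$. From any starting point, it almost surely
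visits every open set that meets $\supp(\nu)$ infinitely often, and the shift is
ergodic for $\Prob_\nu$.
\end{cor}

\end{document}
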